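\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Exh}{Exh}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\pr}{pr}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\pt}{\mathcal P}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}

\title[Isomorphisms of density ideals and of Borel quotients]{Isomorphisms of density ideals and of quotients by Borel ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

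\begin{document}

\begin{abstract}
We determine how hard it is to classify density ideals up to isomorphism. Isomorphic simple density ideals are equal. For Erd\H{o}s-Ulam ideals we give a bi-Lipschitz criterion of isomorphism, which shows that this relation is Borel. For density ideals in the sense of Farah, isomorphism is a complete analytic equivalence relation.

We then turn to Farah's question of how many Boolean algebras $\pt(\omega)/\I$ there are. We prove in ZFC that every analytic equivalence relation is Borel reducible to isomorphism of quotients by analytic P-ideals, and that every $\Sig$ equivalence relation is Borel reducible to isomorphism of quotients by $F_{\sigma\delta}$ ideals. This strengthens theorems of Oliver and of Gao and Oliver.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\omega=\{0,1,\ldots\}$, $\card(A)$ is the cardinality of $A$, and $|s|$ is the length of a finite sequence $s$. Sequences of the same length are compared and added coordinatewise. An \emph{ideal} on a countably infinite set $X$ is a family of its subsets which is closed under subsets and finite unions, contains all finite sets and does not contain $X$. It is \emph{tall} if every infinite set has an infinite subset in the ideal. For $A\notin\I$ we write $\I|A=\I\cap\pt(A)$. If $\I$ and $\J$ are ideals on $X$ and $Y$, then:
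\begin{itemize}
\item $\I$ \emph{embeds} into $\J$ if some injection $e\colon X\to Y$ satisfies $A\in\I\Leftrightarrow e[A]\in\J$; if $e$ can be chosen bijective, the ideals are \emph{isomorphic} ($\I\cong\J$);
\item $\I\leq_K\J$ (the \emph{Kat\v{e}tov order}) if some $f\colon Y\to X$ satisfies $f^{-1}[A]\in\J$ for all $A\in\I$; if $f$ can be chosen bijective, we write $\I\sqsubseteq\J$.
\end{itemize}

All submeasures are lower semicontinuous, finite on finite sets and positive on singletons. For a submeasure $\varphi$ put
$$\Fin(\varphi)=\{A:\varphi(A)<\infty\},\qquad \Exh(\varphi)=\{A:\inf\{\varphi(A\setminus F):F\text{ finite}\}=0\}.$$
Ideals of the first form are exactly the $F_\sigma$ ideals \cite{Mazur}, and those of the second form are exactly the analytic P-ideals \cite{Solecki}. The ideal $\Exh(\varphi)$ is tall if and only if $\varphi(\{p\})\to0$.

Suppose that $X$ is partitioned into finite \emph{blocks}, the $n$-th block carries a measure $\mu_n$, and $\varphi=\sup_n\mu_n$. Then $\Exh(\varphi)=\{A:\mu_n(A)\to0\}$ is a \emph{density ideal} in the sense of Farah. If the $\mu_n$ are only submeasures, it is a \emph{generalized density ideal}. The tall density ideals with $\sup_n\mu_n(X)<\infty$ are the \emph{Erd\H{o}s-Ulam ideals} (see \cite[Theorem 1.13.3]{AQ}). Another subclass, introduced in \cite{Den}, consists of the \emph{simple density ideals}
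$$\Z_g=\Big\{A\subseteq\omega:\frac{\card(A\cap[0,n))}{g(n)}\to0\Big\},$$
where $g(n)\to\infty$ and $n/g(n)\not\to0$. The ideal $\Z$ of sets of asymptotic density zero lies in both subclasses.

Kwela, Pop{\l}awski, Swaczyna and Tryba \cite{KPST} constructed $\mathfrak c$ pairwise non-isomorphic simple density ideals, and Kwela \cite{Kwela} did the same for Erd\H{o}s-Ulam ideals. The corresponding problem for the algebras $\pt(\omega)/\I$ is more delicate. Under CH all quotients by $F_\sigma$ ideals are isomorphic \cite{JK}, and tall density ideals give only two algebras \cite{How}. Farah \cite{How} asked how many quotients can be distinguished in ZFC. Oliver \cite{Oliver} showed that there are $\mathfrak c$ of them, and even that the Vitali relation $E_0$ is Borel reducible to isomorphism of quotients by analytic P-ideals. Gao and Oliver \cite{GO} reduced every Borel equivalence relation to isomorphism of quotients by general Borel ideals.

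Our goal is to pass from counting isomorphism types to the classification problem itself. A relation $R$ is \emph{Borel reducible} to $S$ if there is a Borel map $F$ with $x\,R\,y\Leftrightarrow F(x)\,S\,F(y)$. An analytic equivalence relation (quasi-order) is \emph{complete analytic} if every analytic equivalence relation (quasi-order) on a standard Borel space is Borel reducible to it. Isomorphism of separable Banach spaces is an example \cite{FLR}. It is always enough to reduce relations on $2^\omega$. We code ideals by submeasures on $\omega$, and density ideals by sequences of measures; the codes form standard Borel spaces. Other countable sets are identified with $\omega$ through fixed enumerations, and their infinite subsets through the induced ones.

Section \ref{basic} collects two tools. In Section \ref{EU} we observe that isomorphic simple density ideals are equal. We then characterize isomorphic Erd\H{o}s-Ulam ideals (Theorem \ref{thmEU}) and conclude that their isomorphism is Borel.

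Section \ref{prelim} contains a lemma on analytic quasi-orders. It is used in Section \ref{density} to prove that isomorphism of tall density ideals is complete analytic (Theorem \ref{thmD}). Thus dropping the bound on the masses $\mu_n(X)$ turns a Borel problem into one of the largest possible complexity. We also get a density ideal whose homogeneity family is not Borel.

Sections \ref{families} and \ref{quotients} are devoted to quotients. We show in ZFC that isomorphism of quotients by analytic P-ideals lies above all analytic equivalence relations, and that isomorphism of quotients by $F_{\sigma\delta}$ ideals lies above all $\Sig$ equivalence relations (Theorem \ref{thmQ}). By the CH results quoted above, these classes of ideals cannot be replaced by tall density ideals and by $F_\sigma$ ideals, respectively.

\section{Basic properties of embeddings}\label{basic}

Both lemmas of this Section are folklore.

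\begin{lem}\label{CSB}
Let $\I$ and $\J$ be ideals on $X$ and $Y$.
\begin{itemize}
\item[(a)] If each of them embeds into the other, then $\I\cong\J$.
\item[(b)] If $\I$ is tall and $D\in\I$, then $\I\cong\I|(X\setminus D)$.
\item[(c)] If $\I$ is tall and embeds into $\J$, then $\J\sqsubseteq\I$.
\end{itemize}
\end{lem}

\begin{proof}
(a): The Cantor-Schr\"oder-Bernstein bijection agrees with the first embedding on one part of $X$ and with the inverse of the second on the rest. Hence it is an isomorphism.

(b): Take an infinite $N\in\I$ disjoint from $D$. Map $D\cup N$ bijectively onto $N$ and fix all other points.

(c): Take an embedding $e$ and an infinite $N\in\I$. Redefine $e$ on $N$ so that it maps $N$ bijectively onto $e[N]\cup(Y\setminus e[X])$.
\end{proof}

\begin{lem}\label{modulus}
Let $\varphi$, $\psi$ be submeasures on $X$, $Y$, and let $e\colon X\to Y$ be injective. The following are equivalent:
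\begin{itemize}
\item[(i)] $e^{-1}[B]\in\Exh(\varphi)$ for every $B\in\Exh(\psi)$;
\item[(ii)] for each $\theta>0$ there is $\delta>0$ such that $\psi(e[A])\leq\delta$ implies $\varphi(A)\leq\theta$ for all $A\subseteq X$.
\end{itemize}
\end{lem}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is immediate. If (ii) fails for $\theta$, there are finite sets $A_i$ with $\psi(e[A_i])\leq2^{-i}$ and $\varphi(A_i)>\theta$. Since $\psi$ is positive on singletons, each point lies in finitely many $A_i$. Hence $\bigcup_iA_i\notin\Exh(\varphi)$, while its image is in $\Exh(\psi)$.
\end{proof}

It suffices to test (ii) on finite sets, so it is a Borel condition on $(\varphi,\psi,e)$. Consequently, equality of analytic P-ideals is Borel, and the relations $\cong$ and $\sqsubseteq$ between them are analytic.

\section{Simple density ideals and Erd\H{o}s-Ulam ideals}\label{EU}

An ideal $\I$ on $\omega$ is \emph{increasing-invariant} if $C\in\I$ whenever some $B\in\I$ satisfies $\card(C\cap[0,m))\leq\card(B\cap[0,m))$ for all $m$. Simple density ideals clearly have this property. The following argument is close to the proof of \cite[Theorem 6]{KPST}.

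\begin{prop}
If $\I$, $\J$ are increasing-invariant and $\J\sqsubseteq\I$, then $\J\subseteq\I$. In particular, isomorphic simple density ideals are equal.
\end{prop}

\begin{proof}
Let $f$ witness $\J\sqsubseteq\I$ and let $B=\{b_0<b_1<\ldots\}\in\J$. At least $b_{2n}+1-b_n\geq n+1$ numbers $c\leq b_{2n}$ satisfy $f(c)\geq b_n$. So we can choose distinct $c_n\leq b_{2n}$ with $f(c_n)\geq b_n$. Put $C=\{c_n:n\in\omega\}$. Comparing $f[C]$ with $B$ gives $f[C]\in\J$, hence $C\in\I$. Comparing $\{b_{2n}:n\in\omega\}$ and $\{b_{2n+1}:n\in\omega\}$ with $C$ gives $B\in\I$.
\end{proof}

For the rest of this Section fix Erd\H{o}s-Ulam ideals $\I=\Exh(\varphi)$ and $\J=\Exh(\psi)$ on $\omega$, where $\varphi=\sup_n\mu_n$ and $\psi=\sup_n\nu_n$. After rescaling, all $\mu_n$ and $\nu_n$ have mass at most $1$.

\begin{df}
A bijection $f$ between two subsets of $\omega$ is a \emph{partial isomorphism} if $A\in\I\Leftrightarrow f[A]\in\J$ for all $A\subseteq\dom f$. It is \emph{$\eps$-large} if $\varphi(\omega\setminus\dom f)\leq\eps$ and $\psi(\omega\setminus\ran f)\leq\eps$.
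\end{df}

We view $f$ as a matching between a left and a right copy of $\omega$, measured by $\varphi$ and $\psi$ respectively, and we write $f[A]$ for $f[A\cap\dom f]$. We need two lemmas. The first uses the rounding method of Shmoys and Tardos \cite{ST}, and it depends on the bound on the masses.

\begin{lem}\label{marker}
Let $\delta>0$ and $L\geq2/\delta$. For every family of pairwise disjoint $L$-element subsets of $\omega$ there is a set $C$ with $\varphi(C)\leq\delta$ which meets all but finitely many members of the family.
\end{lem}

\begin{proof}
Order each block by nonincreasing mass of points and cut it into consecutive groups of $L$ points, the last one possibly smaller. Any $k$ members of the family meet at least $k$ groups. By Hall's theorem for families of finite sets, some set $C$ meets every member and has at most one point in each group.

The mass of a point outside the first group of its block is at most the average mass of a point in the preceding group. Thus $\mu_n(C)\leq\max_p\mu_n(\{p\})+1/L$. Now remove from $C$ the finitely many blocks containing a point of mass greater than $\delta/2$.
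\end{proof}

\begin{lem}\label{improve}
Assume that $\delta$-large partial isomorphisms exist for all $\delta>0$. Then for every $\eps$-large partial isomorphism $f$ there is an $\eps/2$-large partial isomorphism $f'$ such that the vertices incident to $f\triangle f'$ form, on each side, a set of submeasure at most $4\eps$.
\end{lem}

\begin{proof}
By Lemma \ref{modulus} there is $\delta\leq\eps/2$ such that $\varphi(A)\leq\delta$ implies $\psi(f[A])\leq\eps$, and $\psi(B)\leq\delta$ implies $\varphi(f^{-1}[B])\leq\eps$. Take a $\delta$-large partial isomorphism $g$.

Consider the bipartite multigraph formed by the edges of $f$ and of $g$. A vertex covered by $g$ but not by $f$ is an end of a component which is a finite or one-way infinite alternating path. We will change $f$ only on such paths.

Fix $L\geq2/\delta$. Along each of these paths split the left ends of the $f$-edges into consecutive runs of length $L$, ignoring a shorter remainder. Apply Lemma \ref{marker} to the runs to get $C$. Mark the $f$-edges of our paths whose left end is in $C$. If a path ends with an $f$-edge, mark that edge too.

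Deleting the marked edges cuts the paths into segments which begin and end with $g$-edges, and possibly some isolated final vertices, which are not covered by $g$. Since $C$ misses only finitely many runs, the lengths of the segments are bounded. Let $f'$ consist of the unmarked edges of $f$ and, for each segment, of an edge joining its two ends.

Then $f'$ is a matching. It is contained in the union of $f$ and finitely many of the partial isomorphisms $(gf^{-1})^ig$, so it is a partial isomorphism. It covers every vertex covered by $g$, so it is $\delta$-large. Finally, the left and the right vertices incident to $f\triangle f'$ lie, respectively, in
$$(\omega\setminus\dom f)\cup C\cup(\omega\setminus\dom g)\cup f^{-1}[\omega\setminus\ran g]$$
and in
$$(\omega\setminus\ran f)\cup f[C]\cup f[\omega\setminus\dom g]\cup(\omega\setminus\ran g).$$
Each of these eight sets has submeasure at most $\eps$.
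\end{proof}

\begin{thm}\label{thmEU}
The ideals $\I$ and $\J$ are isomorphic if and only if for every $\eps>0$ there are $K\in\omega$ and an $\eps$-large bijection $h$ between subsets of $\omega$ such that
\begin{equation}\label{lip}
\varphi(A)\leq K\psi(h[A])\quad\text{and}\quad\psi(h[A])\leq K\varphi(A)\qquad\text{for all }A\subseteq\dom h.
\end{equation}
\end{thm}

\begin{proof}
($\Rightarrow$): Let $h$ be an isomorphism. By Lemma \ref{modulus}, choose $\theta\leq\eps/2$ such that $\psi(h[A])\leq\theta$ implies $\varphi(A)\leq\eps/2$. Then choose $K$ such that $\varphi(A)\leq1/K$ implies $\psi(h[A])\leq\theta$.

Let $Y_n$ be the preimage of the block of $\nu_n$. Take a maximal $Z_n\subseteq Y_n$ with $\nu_n(h[Z_n])\geq K\varphi(Z_n)$. Then $\varphi(Z_n)\leq1/K$, so $\nu_n(h[Z_n])\leq\theta$. Hence $Z=\bigcup_nZ_n$ satisfies $\psi(h[Z])\leq\theta\leq\eps/2$ and $\varphi(Z)\leq\eps/2$.

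If $A\subseteq Y_n\setminus Z_n$, then $\nu_n(h[A])\leq K\varphi(A)$, since otherwise $Z_n\cup A$ would contradict maximality. Thus $\psi(h[A])\leq K\varphi(A)$ for all $A$ disjoint from $Z$. Repeat the argument for $h^{-1}$, remove both exceptional sets and take the larger constant.

($\Leftarrow$): A bijection satisfying \eqref{lip} is a partial isomorphism. So Lemma \ref{improve} gives $2^{-k}$-large partial isomorphisms $f_k$ with the following property. If $U_k$ and $U_k'$ are the sets of left and right vertices incident to $\bigcup_{i\geq k}(f_i\triangle f_{i+1})$, then $\varphi(U_k),\psi(U_k')\leq2^{3-k}$.

Every point has positive submeasure. Hence every vertex is covered by $f_k$ and lies outside $U_k$ (respectively $U'_k$) for large $k$. Therefore the $f_k$ converge pointwise to a bijection $f\colon\omega\to\omega$, and $f[A]\subseteq f_k[A]\cup U_k'$ for all $A$ and $k$. If $A\in\I$, then $f_k[A]\in\J$ for all $k$, and $\psi(U_k')\to0$ gives $f[A]\in\J$. The same argument applies to $f^{-1}$.
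\end{proof}

\begin{cor}\label{EUBorel}
Isomorphism of Erd\H{o}s-Ulam ideals is a Borel relation.
\end{cor}

\begin{proof}
The criterion is unaffected by rescaling. Fix $K$ and a rational $\eps$. The triples $(\varphi,\psi,h)$, where $h\subseteq\omega\times\omega$ is as in Theorem \ref{thmEU}, form a Borel set.

Fix also $\varphi$ and $\psi$. The matchings satisfying \eqref{lip} form a compact set. As the masses of points tend to $0$, condition \eqref{lip} leaves each vertex finitely many possible partners. So $\dom h$ and $\ran h$ depend continuously on $h$, and being $\eps$-large is a closed condition on this compact set. It remains to recall that a Borel set with compact sections has a Borel projection \cite[Theorem 28.8]{Kechris}.
\end{proof}

\section{Preliminaries on analytic quasi-orders}\label{prelim}

The lemma below is a substitute for the normal form of Louveau and Rosendal \cite[Theorem 2.4]{LR}. Call a finite or infinite sequence \emph{admissible} if it is a nonempty strictly increasing sequence of positive integers.

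Let $R$ be an analytic quasi-order on $2^\omega$. Fix a tree $T$ on $2\times2\times\omega$ whose body projects onto $R$. For $s\in\omega^n$ and binary sequences $u,v$ of length $n$, let $d_s(u,v)$ be the least $m$ for which there are $u=u_0,u_1,\ldots,u_m=v$ and $t_1,\ldots,t_m\leq s$ with $(u_{i-1},u_i,t_i)\in T$ for $1\leq i\leq m$. If there is no such $m$, put $d_s(u,v)=\infty$. Note that $d_s(u,u)=0$. Moreover, $d_s(u,v)$ does not increase when $s$ is increased, or when $s,u,v$ are restricted to a smaller length.

\begin{lem}\label{distance}
Let $x,y\in2^\omega$.
\begin{itemize}
\item[(a)] If $x\,R\,y$, then there is an admissible $\alpha\in\omega^\omega$ such that $d_s(x\rs n,v)\leq d_s(y\rs n,v)+1$ for all $n$, all $s\geq\alpha\rs n$ and all $v$ of length $n$.
\item[(b)] If $\sup_nd_{\alpha\rs n}(x\rs n,y\rs n)<\infty$ for some $\alpha\in\omega^\omega$, then $x\,R\,y$.
\end{itemize}
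\end{lem}

\begin{proof}
(a): Take a branch $(x,y,\gamma)$ of $T$ and an admissible $\alpha\geq\gamma$.

(b): Some $m$ equals $d_{\alpha\rs n}(x\rs n,y\rs n)$ for infinitely many $n$. The witnessing $m$-step chains and their restrictions form an infinite finitely branching tree. Its branch gives $x=x_0\,R\,x_1\,R\cdots R\,x_m=y$.
\end{proof}

\section{Density ideals in the sense of Farah}\label{density}

We construct one density ideal $\D$ whose restrictions realize all analytic quasi-orders. It consists of countably many \emph{networks}. In each of them surplus points can be pushed from a source, along a comb, into one of several drains. The $k$-th drain lies behind a gap of width $s(k)$, and an embedding can cross only those gaps which its modulus of continuity permits.

Enumerate as $(s_j,v_j)_{j\in\omega}$ all pairs $(s,v)$, where $s$ is a finite admissible sequence and $v$ is a binary sequence of the same length. We describe the $j$-th network. Write $s=s_j$, $n=|s|$, $b=b_j=s(n-1)$ and $h=nb$. Let $p=p_j\geq h$ be a large number, specified below, and put $a_k=p-kb$ for $k<n$. The \emph{sites} of the network are the pairs of integers $(a,l)$ of the following kinds:
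\begin{itemize}
\item the \emph{spine}: $l=-h$ and $a_{n-1}\leq a\leq a_0$ (at most $h$ sites);
\item the \emph{$k$-th tooth}, for $k<n$: $a=a_k$ and $-h<l\leq k$;
\item the \emph{$k$-th drain}, for $k<n$: $a=a_k$ and $l\geq k+s(k)$.
\end{itemize}
The site $(a_k,k)$ is the \emph{tip} of the $k$-th tooth. The tip $(p,0)$ of the $0$-th tooth is the \emph{source}.

Each site $\sigma=(a,l)$ holds its own copy of the set $\{0,\ldots,2^p-1\}$, cut into consecutive intervals of length $2^a$. These intervals are the blocks, and each carries the uniform measure of total mass $2^{-l}$. For $Y\subseteq\{0,\ldots,2^p-1\}$ let $\varphi_\sigma(Y)$ be the largest measure of the copy of $Y$ in a block of $\sigma$. Observe that
\begin{equation}\label{adjacent}
\varphi_\sigma\leq2\varphi_\tau\quad\text{if $\sigma$ and $\tau$ agree in one coordinate and differ by $1$ in the other.}
\end{equation}

The \emph{comb} $K_j$ is the finite set of all points in the spine and the teeth. Let $F_j$ be the finite set of those points of the networks $j'<j$ which lie in sites $(a,l)$ with $l\leq b_j$. The points of the $j$-th network have mass at most $2^{h+(n-1)b-p}$. So we can choose the numbers $p_j$ recursively in such a way that:
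\begin{itemize}
\item[(C1)] the mass of each point of the $j$-th network is at most $2^{-j}$, and at most $2^{-b_{j'}}/\card(K_{j'})$ for all $j'<j$;
\item[(C2)] $\card(F_j)\leq2^{p_j}/4$.
\end{itemize}
Let $\Omega$ be the disjoint union of all networks, let $\varphi$ be the supremum of the measures of all blocks, and put $\D=\Exh(\varphi)$. By (C1) this is a tall density ideal.

For $r\colon\omega\to\omega\cup\{\infty\}$ we define $\Omega_r\subseteq\Omega$ by thinning out the sources. In the source of the $j$-th network we keep the points whose remainder modulo $2^{s_j(0)}$ is less than $r(j)$. All other sites are left intact. Then $\D|\Omega_r$ is again a tall density ideal.

\begin{lem}\label{push}
Suppose that $\alpha\in\omega^\omega$ and $r(j)\leq r'(j)+1$ whenever $s_j\geq\alpha\rs|s_j|$. Then $\D|\Omega_r$ embeds into $\D|\Omega_{r'}$.
\end{lem}

\begin{proof}
Let $Y_j$ be the set of points of the $j$-th source which are in $\Omega_r\setminus\Omega_{r'}$. If $s_j\geq\alpha\rs|s_j|$, put $k_j=0$. Otherwise choose $k_j$ with $s_j(k_j)<\alpha(k_j)$. Let $\sigma_0,\sigma_1,\ldots$ be the sequence of distinct sites which starts at the source, runs through the comb to the tip $\tau_j$ of the $k_j$-th tooth, and then runs down the $k_j$-th drain. (If $k_j=0$, then $\sigma_0=\tau_j$.)

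Let $e$ move the copy of $Y_j$ in $\sigma_t$ to the copy of $Y_j$ in $\sigma_{t+1}$, for all $j$ and $t$, and fix the remaining points of $\Omega_r$. This is an injection of $\Omega_r$ into $\Omega_{r'}$.

A set belongs to $\D$ if and only if the values $\varphi_\sigma$ of its sections tend to $0$ as $\sigma$ ranges over the sites of all networks. By \eqref{adjacent}, every step changes this value by a factor between $1/2$ and $2$, except for the step from $\tau_j$ into the drain, which multiplies it by $2^{-s_j(k_j)}$. So it suffices to show that for each $\eps>0$ the numbers $s_j(k_j)$ are bounded on the set of those $j$ for which $\varphi_{\tau_j}(Y_j)\geq\eps$.

If $s_j\geq\alpha\rs|s_j|$, then $Y_j$ lies in one residue class modulo $2^{s_j(0)}$. Hence $\eps\leq2^{-s_j(0)}=2^{-s_j(k_j)}$. Otherwise we use $\eps\leq2^{-k_j}$, which bounds $k_j$ and therefore also $s_j(k_j)<\alpha(k_j)$.
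\end{proof}

\begin{lem}\label{leak}
Suppose that $\D|\Omega_{r'}\sqsubseteq\D|\Omega_r$. Then there is an admissible $\alpha\in\omega^\omega$ such that no $j$ satisfies simultaneously
$$s_j=\alpha\rs|s_j|,\qquad r(j)\geq2^{\alpha(0)},\qquad r'(j)=0.$$
\end{lem}

\begin{proof}
Let $e\colon\Omega_r\to\Omega_{r'}$ be a witnessing bijection and put $\theta_k=4^{-k}/8$. By Lemma \ref{modulus} there is an admissible $\alpha$ such that
\begin{equation}\label{mod}
\varphi(e[A])\leq2^{-\alpha(k)}\ \Longrightarrow\ \varphi(A)\leq\theta_k\qquad(k\in\omega,\ A\subseteq\Omega_r).
\end{equation}
Suppose that some $j$ satisfies the three conditions. We use the notation of the $j$-th network. Its source is full in $\Omega_r$ and empty in $\Omega_{r'}$, so $e$ maps at least $2^p$ points of $K_j$ outside $K_j$. By (C2), the set $L=\{q\in K_j:e(q)\notin K_j\cup F_j\}$ has at least $\frac34\cdot2^p$ points.

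We estimate the measure of $e[L]$ in a single block. In an earlier network it is at most $2^{-b}$ by the definition of $F_j$. In a later network it is at most $2^{-b}$ by (C1). In the $j$-th network $e[L]$ meets only drains, and the blocks of the $k'$-th drain have mass at most $2^{-s(k')}$. Hence $\varphi(e[L])\leq2^{-s(0)}$, and \eqref{mod} gives $\varphi(L)\leq\theta_0$. So $L$ has at most $2^{-h}\theta_02^p$ points in each site of the spine.

Now let $A$ be the part of $L$ in one block of the $k$-th tooth, so that $\card(A)\leq2^{a_k}$. In a block of a drain with index $k'\geq k$, the set $e[A]$ has measure at most $2^{-s(k)}$. In a block of a drain with index $k'<k$, its measure is at most $2^{a_k-a_{k'}}\leq2^{-b}$. As $b\geq s(k)$, we get $\varphi(e[A])\leq2^{-s(k)}$, and \eqref{mod} gives $\varphi(A)\leq\theta_k$. So $L$ has at most $2^l\theta_k2^p$ points in the site $(a_k,l)$ of the $k$-th tooth. Altogether,
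$$\frac{\card(L)}{2^p}\leq h2^{-h}\theta_0+\sum_{k<n}2^{k+1}\theta_k\leq\frac18+\frac12<\frac34,$$
which is a contradiction.
\end{proof}

\begin{thm}\label{thmD}
For every analytic quasi-order $R$ on $2^\omega$ there is a Borel map $x\mapsto\D_x$ into tall density ideals such that
$$x\,R\,y\iff\D_x\text{ embeds into }\D_y\iff\D_y\sqsubseteq\D_x.$$
Consequently, on tall density ideals isomorphism is a complete analytic equivalence relation and $\sqsubseteq$ is a complete analytic quasi-order.
\end{thm}

\begin{proof}
Put $r_x(j)=d_{s_j}(x\rs|s_j|,v_j)$ and $\D_x=\D|\Omega_{r_x}$. The set $\Omega_{r_x}$ depends continuously on $x$.

If $x\,R\,y$, then $\D_x$ embeds into $\D_y$ by Lemmas \ref{distance}(a) and \ref{push}. This in turn implies $\D_y\sqsubseteq\D_x$ by Lemma \ref{CSB}(c).

Assume that $\D_y\sqsubseteq\D_x$ and take $\alpha$ from Lemma \ref{leak}. Given $n\geq1$, let $j$ satisfy $(s_j,v_j)=(\alpha\rs n,y\rs n)$. Then $r_y(j)=0$, so $d_{\alpha\rs n}(x\rs n,y\rs n)=r_x(j)<2^{\alpha(0)}$. Lemma \ref{distance}(b) gives $x\,R\,y$.

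If $R$ is an equivalence relation, then Lemma \ref{CSB}(a) yields $x\,R\,y\Leftrightarrow\D_x\cong\D_y$. To reduce a quasi-order to $\sqsubseteq$, apply the first part to its converse. Both $\cong$ and $\sqsubseteq$ are analytic, as noted in Section \ref{basic}.
\end{proof}

\begin{cor}
Assume $\mathrm{OCA}_{\mathrm T}$ and $\mathrm{MA}(\sigma\text{-linked})$. Then isomorphism of the algebras $\pt(\omega)/\I$ is complete analytic for tall density ideals $\I$, and Borel for Erd\H{o}s-Ulam ideals $\I$.
\end{cor}

\begin{proof}
Farah \cite[Theorem 1]{Biba} proved from these axioms that nonpathological analytic P-ideals with isomorphic quotients are Rudin-Keisler isomorphic, that is, they become isomorphic after a member of each ideal is removed from its underlying set. Density ideals are nonpathological. Apply Lemma \ref{CSB}(b), Theorem \ref{thmD} and Corollary \ref{EUBorel}.
\end{proof}

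The \emph{homogeneity family} of an ideal $\I$ is $H(\I)=\{A\notin\I:\I|A\cong\I\}$ (see \cite{KT}). For a simple density ideal, \cite[Theorem 6]{KPST} says that $A\in H(\I)$ exactly when the increasing enumeration of $A$ is an isomorphism. So $H(\I)$ is Borel by Lemma \ref{modulus}. No such description is possible for $\D$.

\begin{cor}
The family $H(\D)$ is a complete analytic set.
\end{cor}

\begin{proof}
It is analytic by Lemma \ref{modulus}. For a tree $S$ on $\omega$ put $r_S(j)=\infty$ if $S$ has a node $t\leq s_j$ of length $|s_j|$, and $r_S(j)=0$ otherwise. The map $S\mapsto\Omega_{r_S}$ is continuous, and $\Omega=\Omega_r$ for $r\equiv\infty$.

If $S$ has a branch $\alpha$, then $\D$ embeds into $\D|\Omega_{r_S}$ by Lemma \ref{push}, so $\Omega_{r_S}\in H(\D)$ by Lemma \ref{CSB}(a). Conversely, if $\Omega_{r_S}\in H(\D)$, then Lemma \ref{leak} gives $\alpha$ such that $S$ has a node $t\leq\alpha\rs n$ of each length $n$. By K\"onig's lemma $S$ has a branch.
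\end{proof}

\section{Two families of ideals indexed by reals}\label{families}

The proof of Theorem \ref{thmD} counts points, and a quotient algebra need not remember this information. In this Section we prepare ideals which can be told apart even by maps that are not injective. As in \cite{GO}, the ideal attached to $x$ is assembled from pieces labelled by the members of the class of $x$.

Both constructions use the same frame. Enumerate the nonempty finite binary sequences as $v_0,v_1,\ldots$, in order of nondecreasing length $n_i=|v_i|$. Put $N_{-1}=1$ and $N_i=2^{i+n_i^2}N_{i-1}$. Suppose that we are given pairwise disjoint finite nonempty sets $W_i$, whose members are called \emph{nodes with label} $v_i$. Recursively choose pairwise disjoint sets $Q_w$ with
$$\card(Q_w)=N_i\big(1+t_i+\card(W_i)\big)\quad\text{for }w\in W_i,$$
where $\Lambda_i=\bigcup_{w\in W_i}Q_w$ and $t_i=\sum_{j<i}\card(\Lambda_j)$. Let $X=\bigcup_i\Lambda_i$.

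The next lemma abstracts the three-case argument in the proof of \cite[Theorem 3]{KPST}.

\begin{lem}\label{local}
Let $y\in2^\omega$. For $n\geq1$ let $i(n)$ be the index of $y\rs n$, and let $o_n\in W_{i(n)}$. Put $P=\bigcup_nQ_{o_n}$. Suppose that $\I$ is a tall ideal on $X$ such that:
\begin{itemize}
\item[(P1)] $\bigcup_iA_i\in\I$ whenever $A_i\subseteq\bigcup_{j>i}\Lambda_j$ and $\card(A_i)\leq N_i$ for all $i$;
\item[(P2)] $A\notin\I$ whenever $\card(A\cap Q_{o_n})\geq N_{i(n)}$ for infinitely many $n$.
\end{itemize}
Let $f\colon P\to X$ satisfy $f^{-1}[A]\in\I$ for all $A\in\I$. Then for almost all $n$ there is a node $w_n\in W_{i(n)}$ with $\card(Q_{o_n}\cap f^{-1}[Q_{w_n}])\geq N_{i(n)}$.
\end{lem}

\begin{proof}
Write $i=i(n)$. By (P1) and (P2), for almost all $n$ fewer than $N_i$ points of $Q_{o_n}$ are mapped into $\bigcup_{j>i}\Lambda_j$.

Suppose that for infinitely many $n$ some $q_n\in X$ has at least $N_i$ preimages in $Q_{o_n}$. By tallness, there is an infinite set $M$ of such $n$ with $\{q_n:n\in M\}\in\I$, contrary to (P2). Hence, for almost all $n$, at most $t_iN_i$ points of $Q_{o_n}$ are mapped into $\bigcup_{j<i}\Lambda_j$.

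So at least $\card(W_i)N_i$ points are mapped into $\Lambda_i$, and the pigeonhole principle finishes the proof.
\end{proof}

\begin{prop}\label{propP}
For every analytic equivalence relation $E$ on $2^\omega$ there is a Borel map $x\mapsto\J_x$ into tall generalized density ideals such that $x\,E\,y$ implies $\J_x\cong\J_y$, and $\J_x\leq_K\J_y$ implies $x\,E\,y$.
\end{prop}

\begin{proof}
Take the functions $d_s$ from Section \ref{prelim} for $R=E$. The nodes with label $v=v_i$, where $n=n_i$, are the triples $w=(v,s,m)$ in which $s$ is admissible with values at most $n$, and $m<2^{ns(0)}$. For $k<n$ put $N_{i,k}=2^{-kn}N_i$, and note that $N_{i,k}\geq2^iN_{i-1}$. Define
$$\varphi_w(A)=\max_{k<|s|}\ 2^{-s(k)}\min\Big\{1,\frac{\card(A\cap Q_w)}{N_{i,k}}\Big\}.$$
Let $\varphi=\sup_w\varphi_w$ and $\I=\Exh(\varphi)$. Let $X_x$ be the union of the sets $Q_{(v,s,m)}$ for which $d_s(x\rs|s|,v\rs|s|)\leq s(0)$, and put $\J_x=\I|X_x$.

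The points of $\Lambda_i$ have submeasure at most $2^{-i}$, so $\I$ is tall. The sets in (P1) satisfy $\varphi(A_i)\leq2^{-i}$, so (P1) holds. For $y\in2^\omega$ take $o_n=(y\rs n,(1,2,\ldots,n),0)$. Then (P2) holds and $P\subseteq X_y$. In particular $X_y\notin\I$.

\smallskip
\emph{Assume that $x\,E\,y$}, and take $\alpha$ from Lemma \ref{distance}(a). For a node $w=(v,s,m)$ with $Q_w\subseteq X_y$ and $|v|=n$, let $s'$ be the longest initial segment of $s+\alpha\rs|s|$ with values at most $n$. If $s'$ is empty, then $\varphi_w(Q_w)\leq2^{\alpha(0)-n}$. So the union $D$ of all such $Q_w$ is in $\I$. Otherwise, with $k=|s'|$,
$$d_{s'}(x\rs k,v\rs k)\leq d_{s'}(y\rs k,v\rs k)+1\leq s(0)+1\leq s'(0),$$
so all sets $Q_{(v,s',m')}$ lie in $X_x$.

At most $2^n\cdot2^{n(s'(0)-1)}=2^{ns'(0)}$ nodes with label $v$ give the same $s'$. Hence we can choose $w'=(v,s',m')$ so that $w\mapsto w'$ is injective. Let $e\colon X_y\setminus D\to X_x$ map each $Q_w$ bijectively onto $Q_{w'}$. For all $A\subseteq X_y\setminus D$ and $K\in\omega$ we have
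$$\varphi_{w'}(e[A])\leq\varphi_w(A)\leq\max\big\{2^{\alpha(K)}\varphi_{w'}(e[A]),\ 2^{\alpha(K)-n},\ 2^{-K}\big\}.$$
Indeed, the first entry bounds the terms of $\varphi_w(A)$ with $k<\min\{K,|s'|\}$, the second those with $|s'|\leq k<K$, and the third those with $k\geq K$. Thus $e$ is an embedding. By Lemma \ref{CSB}(b), $\J_y$ embeds into $\J_x$. By symmetry and Lemma \ref{CSB}(a), $\J_x\cong\J_y$.

\smallskip
\emph{Assume that $f\colon X_y\to X_x$ witnesses $\J_x\leq_K\J_y$.} Lemma \ref{local} gives, for almost all $n$, nodes $w_n=(y\rs n,s_n,m_n)$. Necessarily $Q_{w_n}\subseteq X_x$. Put $s_n(k)=\infty$ for $k\geq|s_n|$.

Fix $k$. For large $n$ choose $A_n\subseteq Q_{o_n}\cap f^{-1}[Q_{w_n}]$ with exactly $N_{i(n),k}$ points. Then
$$\varphi_{o_n}(A_n)\geq2^{-k-1}\quad\text{and}\quad\varphi_{w_n}(f[A_n])\leq\max\{2^{-n},2^{-s_n(k)}\}.$$
If $s_n(k)\to\infty$ along an infinite set $M$, then $\bigcup_{n\in M}f[A_n]$ is in $\I$ and its preimage is not. Therefore $\alpha(k)=\limsup_ns_n(k)$ is finite.

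For each $K\geq1$ there is $n$ with $s_n(k)\leq\alpha(k)$ for all $k<K$. Since $Q_{w_n}\subseteq X_x$, we get $d_{\alpha\rs K}(x\rs K,y\rs K)\leq s_n(0)\leq\alpha(0)$. Lemma \ref{distance}(b) gives $x\,E\,y$.
\end{proof}

In the second construction we use the fact that an $F_\sigma$ ideal can express a coanalytic condition by having no infinite generators along a given sequence. This phenomenon underlies the $\mathbf\Pi^1_2$-completeness of tallness in \cite{GH}.

\begin{prop}\label{propF}
For every $\Sig$ equivalence relation $E$ on $2^\omega$ there is a Borel map $x\mapsto\J_x$ into tall $F_\sigma$ ideals such that $x\,E\,y$ implies $\J_x\cong\J_y$, and $\J_x\leq_K\J_y$ implies $x\,E\,y$.
\end{prop}

\begin{proof}
Fix a nonempty tree $T$ on $2\times2\times2\times\omega$ such that $x\,E\,y$ if and only if the section $T(x,z,y)$ is well-founded for some $z\in2^\omega$. Call a triple $(x,z,y)$ \emph{sound} if $T(x,z,y)$ is well-founded.

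The nodes are the tuples $w=(u_0,z_1,u_1,\ldots,z_m,u_m)$ of binary sequences of a common length $n\geq1$, where $0\leq m\leq n$. The label of $w$ is $u_m$. We call $h(w)=n$ the \emph{height} and $m$ the \emph{length} of $w$. For $1\leq k\leq m$, the \emph{$k$-th link} of $w$ is $\ell_k(w)=(u_{k-1},z_k,u_k)$.

Let $\E_0$ consist of the sets of nodes in which any two nodes of the same length have the same height. For $k\geq1$ let $\E_k$ consist of the finite or infinite sets $\{w_0,w_1,\ldots\}$ of nodes of length at least $k$, with $h(w_0)<h(w_1)<\ldots$, such that for every index $r$:
\begin{itemize}
\item $\ell_k(w_{r'})\rs r=\ell_k(w_r)\rs r$ for all indices $r'\geq r$;
\item there is $t\in\omega^r$ with $(\ell_k(w_r)\rs r,t)\in T$ and $t(q)\leq h(w_q)$ for all $q<r$.
\end{itemize}
All these families are closed under subsets, and a set belongs to one of them as soon as its finite subsets do. So they are compact. For $k\geq1$ they have two further properties.
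\begin{itemize}
\item[(E1)] The $k$-th links of an infinite member of $\E_k$ converge to a triple which is not sound. This follows from K\"onig's lemma.
\item[(E2)] If the heights of a sequence of nodes tend to infinity and their $k$-th links converge to a triple $\ell$ which is not sound, then some infinite subsequence forms a member of $\E_k$. Indeed, take a branch $\gamma$ of $T(\ell)$ and choose $w_r$ of increasing heights with $h(w_r)\geq\gamma(r)$ and $\ell_k(w_r)\rs r=\ell\rs r$.
\end{itemize}

Let $\mu$ give mass $1/N_i$ to each point of $\Lambda_i$. Let $\I$ be generated by the sets of finite measure $\mu$ and by the sets $\bigcup_{w\in S}Q_w$ for $S\in\bigcup_{k\geq0}\E_k$. It is generated by countably many compact families, so it is $F_\sigma$. It is tall and satisfies (P1), because it contains the sets of finite measure.

Let $X_x$ be the union of the sets $Q_w$ for which $u_0$ is an initial segment of $x$, and put $\J_x=\I|X_x$. For $y\in2^\omega$ let $o_n=(y\rs n)$, a node of length $0$. Then $P\subseteq X_y$, and each generator of the second kind meets $P$ in a finite set. So (P2) holds and $X_y\notin\I$.

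\smallskip
\emph{Assume that $x\,E\,y$}, and let $(x,z,y)$ be sound. The nodes whose length equals their height form a member of $\E_0$, so the union $D$ of their sets $Q_w$ is in $\I$. For a node $w$ of height $n$ with $Q_w\subseteq X_y\setminus D$ put $w^+=(x\rs n,z\rs n)^\frown w$. This node has the same label as $w$. Let $e\colon X_y\setminus D\to X_x$ map each $Q_w$ bijectively onto $Q_{w^+}$.

The injection $e$ preserves $\mu$. For a set $S$ of such nodes and $S^+=\{w^+:w\in S\}$ we have
$$S\in\E_0\Leftrightarrow S^+\in\E_0,\qquad S\in\E_k\Leftrightarrow S^+\in\E_{k+1}\quad(k\geq1).$$
If $S^+\in\E_1$, then $S$ is finite by (E1). Since the families $\E_k$ are closed under subsets, $e$ is an embedding. As before, Lemma \ref{CSB} gives $\J_x\cong\J_y$.

\smallskip
\emph{Assume that $f\colon X_y\to X_x$ witnesses $\J_x\leq_K\J_y$.} Lemma \ref{local} gives, for almost all $n$, nodes $w_n$ which begin with $x\rs n$ and end with $y\rs n$. By (P2), no infinite set of these nodes belongs to any $\E_k$.

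Considering $\E_0$, we see that their lengths are bounded. So along a subsequence they have a constant length $m$ and converge to some $(x_0,z_1,x_1,\ldots,z_m,x_m)$ with $x_0=x$ and $x_m=y$. By (E2), each triple $(x_{k-1},z_k,x_k)$ is sound. Hence $x_{k-1}\,E\,x_k$ for all $k$, and $x\,E\,y$.
\end{proof}

\section{Quotient Boolean algebras}\label{quotients}

It remains to recover an ideal, up to Kat\v{e}tov equivalence, from a Boolean algebra. For ideals $\J$ on $X$ and $\K$ on $\omega$ define
$$\J*\K=\{A\subseteq X\times\omega:\ \pr A\in\J\text{ and }A_p\in\K\text{ for all }p\in X\},$$
where $A_p$ is the section of $A$ at $p$ and $\pr A=\{p:A_p\neq\emptyset\}$. For $\K=\Fin$, the ideal of finite sets, this construction is due to Oliver \cite{Oliver}. So is the idea of recognizing the columns inside the quotient.

\begin{df}
A nonzero element $b$ of a Boolean algebra is \emph{solid} if there is no countably infinite maximal antichain below $b$.
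\end{df}

Note that every nonzero element below a solid one is solid. The following facts are standard (compare \cite{JK} and \cite{Oliver}).

\begin{lem}\label{solid}
\begin{itemize}
\item[(a)] In the quotient by an $F_\sigma$ ideal every nonzero element is solid.
\item[(b)] In the quotient by a tall generalized density ideal no element is solid.
\end{itemize}
\end{lem}

\begin{proof}
(a): Let $A_n\notin\Fin(\varphi)$ be pairwise disjoint. Choose finite $F_n\subseteq A_n$ with $\varphi(F_n)\geq n$. Then $\bigcup_nF_n$ is not in the ideal and meets each $A_n$ in a finite set. So the antichain is not maximal.

(b): Let the ideal be given by submeasures $\varphi_w$ on blocks $Q_w$, and suppose that $\varphi_w(A)>\eps$ for infinitely many $w$. Choose pairwise disjoint infinite sets $U_k$ of such $w$ so that, for $w\in U_k$, all points of $Q_w$ have submeasure at most $\eps2^{-k}$. For $w\in U_k$ take a subset of $A\cap Q_w$ with submeasure between $\eps2^{-k}$ and $\eps2^{1-k}$, and let $A_k$ be the union of these subsets.

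No $A_k$ is in the ideal. A subset of $\bigcup_kA_k$ which meets each $A_k$ in a member of the ideal belongs to the ideal. So $[\bigcup_kA_k]$ is not solid, and neither is $[A]$.
\end{proof}

\begin{lem}\label{hat}
Let $\J$ and $\J'$ be ideals on $X$ and $X'$. Assume that either
\begin{itemize}
\item[(a)] both are tall generalized density ideals and $\K=\Fin$, or
\item[(b)] both are $F_\sigma$ ideals and $\K=\Z$.
\end{itemize}
If the quotients by $\J*\K$ and by $\J'*\K$ are isomorphic, then $\J'\leq_K\J$.
\end{lem}

\begin{proof}
In the quotient by $\J*\K$ put $a_p=[\{p\}\times\omega]$ and $\mathcal N=\{[A]:\pr A\in\J\}$. Define $a'_q$ and $\mathcal N'$ analogously. The algebra below $a_p$ is isomorphic to $\pt(\omega)/\K$.

Every nonzero element of $\mathcal N$ has a section outside $\K$, so it meets some $a_p$. On the other hand, suppose that $\pr A\notin\J$, and choose $G\subseteq A$ with exactly one point in each nonempty section. Then $[G]\neq0$, and the algebra below $[G]$ is isomorphic to the quotient by $\J|\pr A$.

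Together with Lemma \ref{solid} this describes $\mathcal N$ algebraically. In case (a), $b\in\mathcal N$ if and only if every nonzero $c\leq b$ has a solid element below it. In case (b), $b\in\mathcal N$ if and only if there is no solid element below $b$. Hence an isomorphism $\Phi$ between the two quotients maps $\mathcal N$ onto $\mathcal N'$.

For $p\in X$, the element $\Phi(a_p)$ is a nonzero member of $\mathcal N'$. So we can choose $f(p)\in X'$ with $\Phi(a_p)\wedge a'_{f(p)}\neq0$. Let $Y\in\J'$. Then $\Phi^{-1}([Y\times\omega])=[A]$ for some $A$ with $\pr A\in\J$. If $f(p)\in Y$, then $[A]\wedge a_p\neq0$, so $p\in\pr A$. Thus $f^{-1}[Y]\in\J$.
\end{proof}

If $\J=\Exh(\varphi)$, then $\J*\Fin=\Exh(\varphi\circ\pr)$ is an analytic P-ideal. If $\J=\Fin(\varphi)$ is an ideal on $\omega$, then $\J*\Z=\Fin(\varphi\circ\pr)\cap\Exh(\psi)$, where
$$\psi(A)=\sup_{p\in\omega}\ \sup_{n\geq1}\ 2^{-p}\,\frac{\card(A_p\cap[0,n))}{n}.$$
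So $\J*\Z$ is $F_{\sigma\delta}$, and we code it by this pair of submeasures. In both cases the code depends on $\varphi$ in a Borel way. The main result of this Section needs no axioms beyond ZFC.

\begin{thm}\label{thmQ}
Let $E$ be a $\Sig$ equivalence relation on $2^\omega$. There is a Borel map $x\mapsto\I_x$ into $F_{\sigma\delta}$ ideals on $\omega$ such that
$$x\,E\,y\iff\I_x\cong\I_y\iff\pt(\omega)/\I_x\text{ and }\pt(\omega)/\I_y\text{ are isomorphic}.$$
If $E$ is analytic, then all $\I_x$ can be chosen to be analytic P-ideals.
\end{thm}

\begin{proof}
In the general case take $\J_x$ from Proposition \ref{propF} and put $\I_x=\J_x*\Z$. If $E$ is analytic, take $\J_x$ from Proposition \ref{propP} and put $\I_x=\J_x*\Fin$.

If $x\,E\,y$, then $\J_x\cong\J_y$. Hence $\I_x\cong\I_y$, and the quotients are isomorphic. If the quotients are isomorphic, then $\J_x\leq_K\J_y$ by Lemma \ref{hat}, and so $x\,E\,y$.
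\end{proof}

\begin{Rem}
Isomorphism of $F_\sigma$ ideals is $\Sig$ by its definition. So Proposition \ref{propF} shows that it is a complete $\Sig$ equivalence relation. The passage to $F_{\sigma\delta}$ ideals in Theorem \ref{thmQ} is unavoidable, as CH makes all quotients by $F_\sigma$ ideals isomorphic \cite{JK}.
\end{Rem}

\begin{Rem}
The ideals in Theorem \ref{thmQ} are intersections of an $F_\sigma$ ideal with an analytic P-ideal. Such ideals are strongly countably determined by closed approximations, so under PFA every isomorphism between their quotients has a continuous lifting (see \cite{Luzin} and \cite{Biba}). The existence of continuous liftings of an isomorphism and of its inverse is a $\Sig$ statement about the codes. Thus, under PFA, isomorphism of these quotients is itself a complete $\Sig$ equivalence relation.
\end{Rem}

\end{document}
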